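\documentclass[twoside,11pt,leqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\CH}{\mathrm{CH}^T}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\he}{\widehat{e}}
\newcommand{\ovl}{\overline}
\newcommand{\blt}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\title[Pure sheaves from smooth varieties]{Pure sheaves from smooth varieties
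over the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
H\"arterich proved that the $T$--equivariant cohomology of a Bott--Samelson
variety is the module of global sections of a pure sheaf on the Bruhat graph.
For a Kac--Moody group of adjoint type, we show that the rational equivariant
cohomology of a smooth projective $T$--variety over the flag variety has this
property if and only if its structure map satisfies a transversality condition
at the fixed points. The criterion extends to complex oriented theories such as
K--theory and cobordism. We also show that transverse maps, among them all
Borel--equivariant ones, satisfy a decomposition theorem with coefficients of
any characteristic, with no parity assumption on the fibres.
\end{abstract}
\maketitle

\section*{Introduction}

Braden and MacPherson \cite{BM01} computed the equivariant intersection
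cohomology of a Schubert variety as the global sections of a sheaf on the Bruhat
graph. Their sheaf is {\em pure\/}: its stalks are free (P1), the module on an
edge is the reduction of the upper stalk modulo the label (P2), and sections
extend across each vertex (P3). H\"arterich \cite[Theorems 7.2 and 7.3]{Ha04}
showed, without the decomposition theorem, that the equivariant cohomology of a
Bott--Samelson variety of a semi--simple adjoint group also comes from a pure
sheaf. The stalks are the equivariant cohomology groups of the fibres. He also
described the cohomology by congruences indexed by galleries
\cite[Theorem 6.2]{Ha04}.

These results have since been extended to other groups and coefficients. Fiebig
\cite{Fi08} treated Coxeter groups algebraically. Fiebig and Williamson
\cite{FW14} identified pure sheaves with the localizations of parity sheaves,
for Kac--Moody groups and under a GKM condition on the coefficients. Shchigolev
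\cite{Sh16} worked out the congruences over subrings of $\Q$ and constructed
bases. For generalized cohomology theories the flag variety itself is treated in
\cite{HHH05}, and Li and Zhong \cite{LZ20} describe the oriented cohomology of a
Bott--Samelson variety by congruences when its word has no repeated letter.

Less is known when the Bott--Samelson resolution is replaced by another map
$\pi\colon X\to G/P$ from a smooth projective $T$--variety. If $\pi$ is
$B$--equivariant and the coefficients are rational, purity follows from
\cite{BM01} and the decomposition theorem. The substitute for that theorem in
positive characteristic \cite{JMW14} requires a stratified map whose fibres have
even cohomology. For an arbitrary map the summands with dense support are
described in \cite{Mc18} and \cite{HW23}, and the nature of the other summands
is left open there.

In this article we determine the maps $\pi$ for which H\"arterich's theorem
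holds. Call $\pi$ {\em transverse\/} if, at every $T$--fixed point $z$, the
image of $d_z\pi$ contains the tangent space of the Bruhat cell through
$\pi(z)$. Every $B$--equivariant map is transverse. We allow $G$ to be a
Kac--Moody group, the fixed points of $X$ need not be isolated, and the fibres
may have torsion and odd cohomology. We work with a complex oriented theory $E$
that satisfies a coprimality condition, which we call admissibility. K--theory,
complex cobordism and rational cohomology are always admissible.

For every $\pi$, the modules $E_T(\pi^{-1}(x))$ are the stalks of a sheaf $\cF$
that satisfies (P3) and has global sections $E_T(X)$. It satisfies (P1) if the
components of $X^T$ have free cohomology. Our main result is that the following
are equivalent:
\begin{enumerate}
\item[(i)] $\pi$ is transverse;
\item[(ii)] $\cF$ satisfies (P2) for every admissible theory;
\item[(iii)] $\cF$ satisfies (P2) for K--theory;
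\item[(iv)] the sheaves $R^i\pi_*\Z$ are constant on the Bruhat cells;
\item[(v)] in the category of integral equivariant Chow correspondences over
$G/P$, $X$ is a retract of a disjoint union of products of Bott--Samelson
varieties with components of $X^T$.
\end{enumerate}
For adjoint $G$ they are also equivalent to the existence of {\em any\/} pure
sheaf with global sections $\rH_T^\blt(X;\Q)$, and to one identity between Betti
numbers.

The article is organized as follows. Section~\ref{Sec:Transverse} introduces
transverse maps and Section~\ref{Sec:Fibre} describes their fibres.
Section~\ref{Sec:Loc} collects the facts we need about complex oriented
theories. In Section~\ref{Sec:Sheaves} we construct $\cF$ and compute its
sections (Theorem~\ref{Thm:Sections}). Section~\ref{Sec:Purity} contains the
purity criterion (Theorem~\ref{Thm:Purity} and Corollary~\ref{Cor:Top}).

In Section~\ref{Sec:Diagonal} we treat condition (v)
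(Theorem~\ref{Thm:Diagonal}). It follows that for transverse $\pi$ and any field
$k$ the complex $R\pi_*k$ is a direct sum of shifted parity sheaves
(Corollary~\ref{Cor:Decomp}). No GKM condition is needed for this.
Section~\ref{Sec:BS} returns to Bott--Samelson varieties. We extend
H\"arterich's congruences to all words and all admissible theories
(Theorem~\ref{Thm:Congr}), and we show that admissibility cannot be dropped
(Proposition~\ref{Prop:Necessary}).

\section{Transverse maps}
\label{Sec:Transverse}

Let $G$ be a complex Kac--Moody group as in \cite{Ku02}, or its quotient by a
closed central subgroup. This includes all connected semi--simple groups. Let
$T\subseteq B\subseteq P$ be the standard torus, the standard Borel subgroup and
a standard parabolic subgroup. By a root we mean a real root. Since
$\langle\alpha,\alpha^\vee\rangle=2$, a root is either indivisible in the
character lattice $\Lambda$ of $T$ or twice an indivisible character. If $G$ is
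adjoint, i.~e.\ if $\Lambda$ is the root lattice, all roots are indivisible.
We write $\C_\chi$ for the line with character $\chi$.

Throughout, $X$ is a smooth connected projective $T$--variety and
$\pi\colon X\to G/P$ is an equivariant morphism. We fix a Schubert variety $Y$
that contains $\pi(X)$.

The {\em Bruhat graph\/} of $Y$ has vertex set $Y^T$, ordered by the Bruhat
order. It has one arrow $L$ for each one--dimensional orbit $O_L\subseteq Y$.
The closure of $O_L$ contains two vertices $x>s_\alpha x$, where
$\alpha=\alpha_L$ is a positive root, and the arrow starts at $x$. Let $D_x$ and
$U_x$ be the sets of arrows that start and end at $x$, and let
$\cL_x=D_x\cup U_x$. Let $C_x$ be the $B$--orbit of $x$ and
$\ell(x)=\dim C_x$. We use the following standard facts (see \cite{Ku02} and
\cite[Section 7]{FW14}).
\begin{enumerate}
\item[(Y1)] $Y$ embeds equivariantly in the projective space of a $T$--module.
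The cell $C_x$ is the attracting set of $x$ for any regular dominant
cocharacter, and it is $T$--isomorphic to $\bigoplus_{L\in D_x}\C_{\alpha_L}$.
\item[(Y2)] Each vertex $x$ has a $T$--stable affine open neighbourhood
$\Omega_x$ in $Y$ that is contracted to $x$ by all cocharacters in some open
cone.
\item[(Y3)] For $L\in\cL_x$ the curve $O_L^x=O_L\cup\{x\}$ is closed in
$\Omega_x$. It is isomorphic to $\C_{\alpha_L}$ if $L\in D_x$ and to
$\C_{-\alpha_L}$ if $L\in U_x$. The roots $\alpha_L$, $L\in\cL_x$, are pairwise
linearly independent.
\end{enumerate}
By (Y2), every $T$--stable open neighbourhood of $x$ contains $\Omega_x$.

Fix $x$. For $L\in\cL_x$ extend the isomorphism in (Y3) to an equivariant
regular function $f_L\colon\Omega_x\to\C_{\pm\alpha_L}$. These functions are due
to Brion \cite{Br98}; see also \cite[Section 3]{FW14}.

\begin{lemma}\label{L:Coord}
The only common zero of the $f_L$ is $x$. The common zero set of the $f_{L'}$
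with $L'\neq L$ is $O_L^x$, and this is also the set of points of $\Omega_x$
fixed by $\ker\alpha_L$.
\end{lemma}
\begin{proof}
A closed $T$--stable subset $Z\subseteq\Omega_x$ of positive dimension contains
some $O_L$. To see this, apply Borel's fixed point theorem to the projective
quotient of $Z\setminus\{x\}$ by a contracting cocharacter. The first claim
follows, and by the graded Nakayama lemma the map $(f_L)_L$ is finite. So the
common zero set of the $f_{L'}$, $L'\neq L$, has dimension at most one. It is
$T$--stable and contains no $O_{L'}$ with $L'\ne L$, so it lies in $O_L^x$.
Finally, $O_L^x$ is fixed by $\ker\alpha_L$, and by (Y3) each $f_{L'}$ with
$L'\neq L$ vanishes at all fixed points of $\ker\alpha_L$.
\end{proof}

Set
\[
  X_x=\pi^{-1}(x),\qquad V_x=\pi^{-1}(\Omega_x),\qquad
  g_L=f_L\circ\pi\colon V_x\to\C_{\pm\alpha_L}\:.
\]
We say that $\pi$ is {\em transverse along\/} $L\in D_x$ if the image of
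$d_z\pi$ contains the line $T_xO_L^x$ for all $z\in X_x^T$. We call $\pi$ {\em
transverse\/} if this holds for all arrows. By (Y1) this agrees with the
definition in the introduction.

\begin{lemma}\label{L:Submersion}
For $L\in D_x$ the following are equivalent:
\begin{enumerate}
\item $\pi$ is transverse along $L$.
\item No point of $X_x^T$ is a critical point of $g_L$.
\item $g_L$ is a submersion.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (1) and (3) each imply (2). Assume (2). The critical set of $g_L$ is
closed and $T$--stable. As $\pi$ is proper, the closure of every orbit in $V_x$
meets $X_x^T$. This gives (3). At $z\in X_x^T$ the equivariant form $d_zg_L$ is
non--zero on some vector of weight $\alpha_L$. That vector is tangent to the
smooth variety $V_x^{\ker\alpha_L}$, which $\pi$ maps to $O_L^x$ by
Lemma~\ref{L:Coord}. This gives (1).
\end{proof}

\begin{rems}
(1) For semi--simple $G$ our condition says that $\pi$ is transverse, in the
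usual sense, to every opposite Bruhat cell $C^x$. At fixed points this is clear,
since $T_xC_x$ and $T_xC^x$ are complementary and have no weight in common. The
locus in $\pi^{-1}(C^x)$ where transversality fails is closed and $T$--stable,
so it contains a fixed point unless it is empty.

(2) Every $B$--equivariant map is transverse. So is its composition with a
smooth $T$--equivariant morphism $X'\to X$, although $B$ need not act on $X'$.

(3) The fibres of a $B$--equivariant resolution can be arbitrarily complicated.
Take a Bott--Samelson resolution whose word contains some letter $n+1$ times.
The tangent weights at its base point are negatives of simple roots, so the
unipotent radical of $B$ acts trivially on the tangent space. The blow--up of
this point therefore contains a $\PP^n$ of $B$--fixed points, and any smooth
subvariety of $\PP^n$ can be blown up in turn.
\end{rems}

\section{Description of the fibres}
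\label{Sec:Fibre}

Let $\cC$ be the set of connected components of $X^T$, and let $\cC_x$ consist
of those in $X_x$. Call a cocharacter $\nu$ {\em generic\/} if it has the same
fixed points as $T$ on both $X$ and $Y$. This holds outside finitely many
hyperplanes. For generic $\nu$ and $F\in\cC$ let $S_F$ be the set of points of
$X$ whose limit under $\nu(t)$, $t\to0$, lies in $F$. Let
$p_F\colon S_F\to F$ be the limit map.

By Bia\l ynicki-Birula's theorems \cite{BB73,BB76}, the {\em strata\/} $S_F$ are
smooth and locally closed. Over a Zariski neighbourhood of $z\in F$, the map
$p_F$ is equivariantly a trivial bundle whose fibre $N_z$ is the sum of the
$\nu$--positive weight spaces of $T_zX$. Moreover the strata can be numbered so
that each initial union is open. We call an open union of strata
{\em $\nu$--open}. The last stratum in a $\nu$--open set is closed in that set.

Let $C_x^\nu\subseteq Y$ be the attracting set of $x$. It is closed in
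$\Omega_x$. For $L\in\cL_x$ it contains $O_L^x$ if the weight of this line is
$\nu$--positive, and it is disjoint from $O_L$ otherwise. Because of the
embedding in (Y1), the sets $C_x^\nu$ can also be numbered so that each initial
union is open. We have $\pi^{-1}(C_x^\nu)=\bigcup_{F\in\cC_x}S_F$.

The next result extends the paving of the fibres in
\cite[Proposition 2.1]{Ha04}.

\begin{prop}\label{Prop:Fibre}
Let $\pi$ be transverse, let $\nu$ be generic and regular dominant, and let
$F\in\cC_x$. Then $F$ is covered by open subsets $F^\circ$ over which
$(p_F,\pi)\colon S_F\to F\times C_x$ is equivariantly isomorphic to a projection
$F^\circ\times C_x\times N\to F^\circ\times C_x$, with $N$ a $T$--module.

In particular, $X_x$ is stratified by affine space bundles over the components
$F\in\cC_x$, and the sheaves $R^i\pi_*\Z$ are constant on $C_x$.
\end{prop}
\begin{proof}
Write $p_F^{-1}(F^\circ)=F^\circ\times N_z$ for an affine neighbourhood
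$F^\circ$ of $z$, and regard $C_x$ as a $T$--module. Its weights are
$\nu$--positive, so $d_z\pi\colon N_z\to C_x$ is onto by transversality. Let $N$
be the kernel, and choose an equivariant projection $r\colon N_z\to N$. After
shrinking $F^\circ$, the map
\[
   (p_F,\pi,r)\colon F^\circ\times N_z\to F^\circ\times C_x\times N
\]
has invertible linear part along $F^\circ$. It corresponds to a homomorphism of
polynomial algebras over $\C[F^\circ]$, positively graded by $\nu$, that is
bijective on indecomposables. Hence it is an isomorphism.

It follows that the sheaves $R^i(\pi|_{S_F})_!\Z$ are constant on $C_x$.
Constant sheaves on an affine space are closed under kernels, cokernels and
extensions, which gives the last claim.
\end{proof}

\section{Localization and Euler classes}
\label{Sec:Loc}

Let $E_T$ be a graded commutative multiplicative cohomology theory for spaces
with an action of the maximal compact subgroup of $T$. We assume that it is
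{\em complex oriented}, i.~e.\ that equivariant complex vector bundles have
natural and multiplicative Thom classes. Examples are equivariant K--theory and
the Borel theories of singular cohomology and of complex cobordism $\MU$. Let
$A=E_T(pt)$, let $e_\chi\in A$ be the Euler class of $\C_\chi$, and let
$e_L=e_{\alpha_L}$.

Proper equivariant morphisms of smooth quasi--projective varieties have
$A$--linear Gysin maps. These are functorial and commute with transverse base
change. For closed embeddings they satisfy the self--intersection formula and
fit into the Gysin exact sequence. A closed $T$--stable subvariety $Z_0$ of a
quasi--projective variety is an equivariant neighbourhood deformation retract
for the compact torus (see \cite{PS98}). Hence $E_T(Z_0)$ is the direct limit of
the cohomology of the invariant neighbourhoods of $Z_0$.

\begin{lemma}\label{L:Loc}
(a) Let $Z\subseteq X$ be locally closed and $T$--stable, and let $Z_0$ be the
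common zero set of equivariant regular functions $Z\to\C_{\pm\chi_i}$,
$1\le i\le n$. Then $e_{\chi_1}\cdots e_{\chi_n}$ annihilates the kernel of
$E_T(Z)\to E_T(Z_0)$.

(b) The restriction $E_T(V_x)\to E_T(X_x)$ is an isomorphism.
\end{lemma}
\begin{proof}
(a) After conjugating some of the functions we have a continuous map to
$\bigoplus\C_{\chi_i}$, equivariant for the compact torus. Pulling back the Thom
class lifts $\prod e_{\chi_i}$ to $E_T(Z,Z\setminus Z_0)$. An element of the
kernel lifts to $E_T(Z,Z')$ for an open neighbourhood $Z'$ of $Z_0$. The product
of the lifts lies in $E_T(Z,Z)=0$.

(b) Let $\nu$ contract $\Omega_x$. Embed $\Omega_x$ as a closed subset of a
$T$--module with $\nu$--positive weights, and choose an invariant Hermitian
norm. The flow $\nu(t)$, $0<t\le1$, gives an equivariant deformation retraction
of $V_x$ onto $\{z\mid\|\pi(z)\|\le\varepsilon\}$. As $\pi$ is proper, these
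sets form a basis of neighbourhoods of $X_x$.
\end{proof}

The following splitting is the argument of Karpenko \cite{Ka01} and Brosnan
\cite{Bro05}; compare \cite{Kr12} and \cite{BP24}. It makes no assumption on the
Euler classes of the strata, which may well be zero divisors.

\begin{prop}\label{Prop:Split}
Let $\nu$ be generic. There are $A$--linear maps
$\theta_F\colon E_T(F)\to E_T(X)$ of even degree such that the following hold
for every $\nu$--open set $X'$.

(a) If $S_F\not\subseteq X'$, then $\theta_F(a)|_{X'}=0$. If $S_F$ is a closed
subset of $X'$, then $\theta_F(a)|_{X'}$ is the Gysin image of $p_F^*a$.

(b) The $\theta_F$ induce an isomorphism
$\bigoplus_{F\subseteq X'}E_T(F)\to E_T(X')$. In particular,
$E_T(X)\to E_T(X')$ is onto.
\end{prop}
\begin{proof}
Take the closure of the graph of $p_F$ in $X\times F$, and resolve it
equivariantly without changing the graph. Let $u$ and $v$ be the maps from the
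resolution to $X$ and $F$, and put $\theta_F=u_*v^*$. Then (a) follows by base
change to $X'$.

For (b) choose a stratum $S_F$ that is closed in $X'$, and let
$X''=X'\setminus S_F$. By induction (b) holds for $X''$, so
$E_T(X')\to E_T(X'')$ is onto. Since $p_F$ is an equivariant homotopy
equivalence, the Gysin sequence becomes
\[
   0\to E_T(F)\xrightarrow{\ \theta_F\ }E_T(X')\to E_T(X'')\to0\:,
\]
and (b) follows for $X'$.
\end{proof}

Let $M_x=E_T(X_x^T)=\bigoplus_{F\in\cC_x}E_T(F)$. We call $E$ {\em admissible\/}
if, for every vertex $x$, every $L\in\cL_x$ and $M\in\{A,M_x\}$, the element
$e_L$ acts injectively on $M$, and each $e_{L'}$ with
$L'\in\cL_x\setminus\{L\}$ acts injectively on $M/e_LM$. With $x$ understood,
let $\he_L$ be the product of these $e_{L'}$. For admissible $E$ and $u\in M$ we
have
\begin{equation}\label{Eq:Cancel}
   \he_L\,u\in e_LM\ \Longrightarrow\ u\in e_LM\:.
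\end{equation}
Each such $e_{L'}$ is also injective on $M/e_L^nM$. By induction on the number
of factors this gives, for any exponents $n_L\ge0$,
\begin{equation}\label{Eq:Coprime}
   \bigcap_{L\in\cL_x}e_L^{n_L}M=\Bigl(\prod_{L\in\cL_x}e_L^{n_L}\Bigr)M\:.
\end{equation}

We say that $E$ {\em detects the roots\/} if $1\notin e_\alpha A$ for all roots
$\alpha$, and if no power of $e_\omega$ lies in $e_\alpha A$ whenever
$\alpha=2\omega$ with $\omega\in\Lambda$. For adjoint $G$, cohomology with
coefficients in any non--zero ring detects the roots.

\begin{lemma}\label{L:Examples}
(a) Cohomology with coefficients in a field $k$ is admissible if the labels at
each vertex are non--zero and pairwise linearly independent in
$\Lambda\otimes k$.

(b) For adjoint $G$, integral cohomology is admissible if the condition in (a)
holds for $k=\mathbb F_p$ whenever $\rH^\blt(X^T;\Z)$ has $p$--torsion.

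(c) K--theory and $\MU$ are always admissible, and they detect the roots.
\end{lemma}
\begin{proof}
In (a), $M$ is free over a polynomial ring over $k$. In (b), $M$ is an iterated
extension of copies of $A$ and of $A/pA$ for the torsion primes $p$, and
$A/\alpha A$ is a domain for each root $\alpha$. Both claims follow.

(c) Let $\alpha$, $\beta$ be linearly independent characters. In K--theory
$M=N\otimes\Z[\Lambda]$ for an abelian group $N$. This is a direct sum of copies
of $N[u^{\pm1},v^{\pm1}]$, where $u=[\C_\alpha]$ and $v=[\C_\beta]$. Up to units
the Euler classes are $1-u$ and $1-v$, which form a regular sequence.

For $\MU$ choose a basis of $\Lambda$ such that $\alpha=a\epsilon_1$ and
$\beta=b\epsilon_1+c\epsilon_2$ with $ac\ne0$. Then $M=N[[t_1,t_2,\ldots]]$
(graded power series), where $N$ is the cobordism of a finite complex. In terms
of the formal group law, $e_\alpha=[a](t_1)$ and
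$e_\beta\equiv[c](t_2)\pmod{t_1}$.

Call an $\MU^\blt$--module {\em good\/} if it has a finite filtration whose
quotients are shifts of domains $R=\MU^\blt/I$, with $I=0$ or
$I=(p,v_1,\ldots,v_{h-1})$, $1\le h<\infty$. Landweber's filtration theorem
\cite{La73} says that $N$ is good. Over such an $R$, the lowest coefficient $u$
of $[n](t)$, $n\neq0$, is $n$ if $I=0$, and is a unit times a power of $v_h$
otherwise. So $u\neq0$ and $R/uR$ is good. In particular $[n](t_i)$ acts
injectively on power series with coefficients in any good module.

Regular sequences pass to extensions, so we may assume $N=R$. Let $ut_1^m$ be
the lowest term of $e_\alpha$, and suppose that $e_\beta g\in e_\alpha M$. If
$g_it_1^i$ is the lowest term of $g$ as a series in $t_1$, then $i\geq m$ and
$u$ divides $[c](t_2)g_i$. Since $R/uR$ is good, $u$ divides $g_i$. So we can
increase $i$ by subtracting a multiple of $t_1^{i-m}e_\alpha$ from $g$. In the
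limit we get $g\in e_\alpha M$. The injectivity of a single $e_\alpha$ is
contained in these arguments.

Neither theory has $1\in e_\alpha A$, as one sees by forgetting the action. Let
$\alpha=2\omega$. Evaluation at a point $t$ with $\omega(t)=-1$ kills the
K--theory class $e_\alpha$ and no power of $e_\omega$. For $\MU$ we map to
integral cohomology, where $2\omega$ divides no power of $\omega$.
\end{proof}

\section{The sheaf on the Bruhat graph}
\label{Sec:Sheaves}

A {\em sheaf\/} $\cP$ on the Bruhat graph consists of $A$--modules $\cP_x$ and
$\cP_L$ with $e_L\cP_L=0$, and of $A$--linear maps
$\rho_{x,L}\colon\cP_x\to\cP_L$ for $L\in\cL_x$. For $I\subseteq Y^T$ let
$\cP(I)$ be the module of all $(u_x)\in\bigoplus_{x\in I}\cP_x$ such that
$\rho_{x,L}(u_x)=\rho_{y,L}(u_y)$ whenever $L$ joins $x,y\in I$. As in
\cite{BM01} and \cite[Section 7]{Ha04}, $\cP$ is {\em pure\/} if for all $x$
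\begin{enumerate}
\item[(P1)] $\cP_x$ is free;
\item[(P2)] $\rho_{x,L}$ is onto with kernel $e_L\cP_x$ for each $L\in D_x$;
\item[(P3)] $\cP_x$ and $\cP(\{y\mid y>x\})$ have the same image in
$\bigoplus_{L\in U_x}\cP_L$.
\end{enumerate}
If (P3) holds, an element of $\cP_x$ extends to $\{y\mid y\ge x\}$, and then,
one vertex at a time, to a global section.

In this section $\pi$ is arbitrary. Put $\cF_x=E_T(X_x)$, identified with
$E_T(V_x)$ by Lemma~\ref{L:Loc}(b).

\begin{lemma}\label{L:Stalk}
The restriction $E_T(X)\to\cF_x$ is onto. The $A$--module $\cF_x$ is isomorphic
to $M_x$, up to even shifts of the summands $E_T(F)$.
\end{lemma}
\begin{proof}
Choose a generic $\nu$ that contracts $\Omega_x$. Then $V_x$ is $\nu$--open, and
Proposition~\ref{Prop:Split} applies.
\end{proof}

Let $\cF_L$ be the image of $E_T(X)$ in $E_T(\pi^{-1}(O_L))$. It is annihilated
by $e_L$, because $g_L$ has no zero on $\pi^{-1}(O_L)$. By
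Lemma~\ref{L:Stalk}, restriction from $V_x$ to $\pi^{-1}(O_L)$ is a surjection
$\rho_{x,L}\colon\cF_x\to\cF_L$. This defines a sheaf $\cF$.

From now until the end of Section~\ref{Sec:Purity} let $E$ be admissible. For
generic $\nu$ put
\[
   K_x^\nu=\bigcap_{L\in\cL_x\colon\,O_L\not\subseteq C_x^\nu}\ker\rho_{x,L}
   \ \subseteq\ \cF_x\:.
\]
The proof of the next proposition adapts the argument of Chang and Skjelbred
\cite{CS74}, in the local form used in \cite{FW14}. Only the weights of $Y$
enter it.

\begin{prop}\label{Prop:Kernel}
Let $Y'\subseteq Y$ be an open union of sets $C_y^\nu$ that contains $C_x^\nu$
as a closed subset. Put $X'=\pi^{-1}(Y')$ and
$X''=X'\setminus\pi^{-1}(C_x^\nu)$, and let $Q$ be the kernel of the surjection
$E_T(X')\to E_T(X'')$. Then $Q\cong M_x$ up to shifts, and restriction to $V_x$
is an isomorphism $j\colon Q\to K_x^\nu$.
\end{prop}
\begin{proof}
Proposition~\ref{Prop:Split} shows that $Q\cong M_x$ and that $Q=E_T(X',X'')$.
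Let $V^\circ=V_x\cap X''$. Since $X'=V_x\cup X''$, excision gives an exact
sequence
\[
   E_T(V^\circ)\to Q\xrightarrow{\ j\ }\cF_x\to E_T(V^\circ)\:.
\]
The $g_L$ have no common zero on $V^\circ$. So
$e=\prod_{L\in\cL_x}e_L$ annihilates $E_T(V^\circ)$. As $e$ acts injectively on
$Q$, the map $j$ is injective. Its image lies in $K_x^\nu$, because $V^\circ$
contains $\pi^{-1}(O_L)$ whenever $O_L\not\subseteq C_x^\nu$.

Let $u\in K_x^\nu$. We may assume that $\cL_x\neq\emptyset$, since otherwise
$V^\circ$ is empty. Let $L\in\cL_x$. By Lemma~\ref{L:Coord}, the common zero set
in $V^\circ$ of the $g_{L'}$, $L'\ne L$, is $\pi^{-1}(O_L)$ if
$O_L\not\subseteq C_x^\nu$, and is empty otherwise. In both cases $u$ vanishes
on it. By Lemma~\ref{L:Loc}(a), $\he_Lu$ vanishes on $V^\circ$, so
$\he_Lu=j(q_L)$ for some $q_L\in Q$.

The element $q=e_Lq_L$ satisfies $j(q)=eu$, so it does not depend on $L$. By
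\eqref{Eq:Coprime} we have $q=eq'$ with $q'\in Q$. Since $e$ acts injectively on
$\cF_x\cong M_x$, we get $u=j(q')$.
\end{proof}

Call $I\subseteq Y^T$ an {\em upper set\/} if $y\geq x\in I$ implies $y\in I$.
Then $X_I=\pi^{-1}(\bigcup_{x\in I}C_x)$ is open and contains $V_x$ for all
$x\in I$.

\begin{thm}\label{Thm:Sections}
For every upper set $I$, restriction is an isomorphism $E_T(X_I)\to\cF(I)$. In
particular $E_T(X)$ is the module of global sections of $\cF$. Moreover $\cF$
satisfies {\rm(P3)}.
\end{thm}
\begin{proof}
We use induction on $\#I$. Let $x\in I$ be minimal, let $I'=I\setminus\{x\}$,
and let $\nu$ be generic and regular dominant. Then
$K_x^\nu=\bigcap_{L\in U_x}\ker\rho_{x,L}$, and restriction maps the first of
the exact sequences
\begin{gather*}
   0\to Q\to E_T(X_I)\to E_T(X_{I'})\to0\:,\\
   0\to K_x^\nu\to\cF(I)\to\cF(I')
\end{gather*}
to the second. It is bijective on the outer terms by
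Proposition~\ref{Prop:Kernel} and by induction. Hence it is bijective in the
middle.

It follows that $E_T(X)$ maps onto $\cF(\{y\mid y>x\})$. It also maps onto
$\cF_x$. So both images in (P3) equal the image of $E_T(X)$.
\end{proof}

\section{The purity criterion}
\label{Sec:Purity}

It remains to decide when (P2) holds. We do this one arrow at a time. Let
$L\in D_x$.

\begin{prop}\label{Prop:Direct}
If $\pi$ is transverse along $L$, then $\ker\rho_{x,L}=e_L\cF_x$.
\end{prop}
\begin{proof}
By Lemma~\ref{L:Submersion}, $Z=g_L^{-1}(0)$ is a smooth divisor in $V_x$ with
normal bundle $Z\times\C_{\alpha_L}$. It contains $X_x$. Let
$u\in\ker\rho_{x,L}$. On $V_x\setminus Z$ the common zero set of the $g_{L'}$,
$L'\neq L$, is $\pi^{-1}(O_L)$. By Lemma~\ref{L:Loc}(a), $\he_Lu$ vanishes on
$V_x\setminus Z$. So it is the Gysin image of some $u'\in E_T(Z)$. By the
self--intersection formula its restriction to $X_x$ is $e_L\,u'|_{X_x}$. Thus
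$\he_Lu\in e_L\cF_x$, and \eqref{Eq:Cancel} gives $u\in e_L\cF_x$.
\end{proof}

For the converse we start from a critical point of $g_L$ and construct a cycle
that avoids $\pi^{-1}(O_L)$ but whose class is not divisible by $e_L$. It is
obtained by flowing along a cocharacter close to the wall of $\alpha_L$.

\begin{prop}\label{Prop:Converse}
If $E$ detects the roots and $\ker\rho_{x,L}=e_L\cF_x$, then $\pi$ is transverse
along $L$.
\end{prop}
\begin{proof}
Suppose not. By Lemma~\ref{L:Submersion}, $g_L$ has a critical point $z$ in some
$F\in\cC_x$. Write $\alpha_L=m\omega$ with $\omega$ indivisible and
$m\in\{1,2\}$. Choose a generic $\nu$ such that
\begin{equation}\label{Eq:Wall}
   0<\langle\alpha_L,\nu\rangle<|\langle\chi,\nu\rangle|
   \quad\text{for all weights $\chi\notin\Z\omega$ of $T_zX$.}
\end{equation}
(We require the first inequality even if there is no such $\chi$.) This is
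possible because the conditions define a non--empty open cone. Note that
$O_L\subseteq C_x^\nu$.

The fibre $p_F^{-1}(z)=N_z$ lies in $V_x$. The restriction of $g_L$ to it is a
linear combination of monomials in coordinates whose weights add up to
$\alpha_L$. All weights of $N_z$ are $\nu$--positive, so by \eqref{Eq:Wall} only
coordinates of weight $\omega$ or $\alpha_L$ occur. There is no linear term, as
$z$ is critical. Hence $g_L|_{N_z}$ is zero if $m=1$, and is a quadratic form in
the coordinates of weight $\omega$ if $m=2$.

Let $\Xi=N_z$ if $m=1$. If $m=2$, let $\Xi$ be the sum of the weight spaces of
$N_z$ of weights other than $\omega$. Let $n$ be the codimension of $\Xi$ in
$N_z$. In both cases $g_L$ vanishes on $\Xi$, so the closure $\ovl\Xi$ in $X$ is
disjoint from $\pi^{-1}(O_L)$. Choose an equivariant resolution of $\ovl\Xi$
that is an isomorphism over $\Xi$. Let $\xi\in E_T(X)$ be the Gysin image of $1$
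under the map from this resolution to $X$. Then $\xi$ vanishes on
$X\setminus\ovl\Xi$. So its restriction $\xi_x\in\cF_x$ lies in
$\ker\rho_{x,L}$, and by assumption $\xi_x=e_Lu$ with $u\in\cF_x$.

Take $X'$, $X''$ and $Q$ as in Proposition~\ref{Prop:Kernel}. The open set $X''$
does not meet $\ovl\Xi$, so $\xi|_{X'}\in Q$ and $\xi_x\in K_x^\nu$. The arrow
$L$ does not occur in the definition of $K_x^\nu$, so $\he_Lu\in K_x^\nu$.
Hence $\he_L\xi_x\in e_LK_x^\nu$. By Proposition~\ref{Prop:Kernel} and
\eqref{Eq:Cancel} we get $\xi|_{X'}\in e_LQ$.

Now restrict to a $\nu$--open subset $X^\circ\subseteq X'$ that contains $S_F$
as a closed subset. We have closed embeddings of smooth varieties
$\Xi\subseteq N_z\subseteq S_F\subseteq X^\circ$. The class of $\Xi$ in $N_z$ is
$e_\omega^n$. The class of $N_z$ in $S_F$ is $p_F^*[z]$, where
$[z]\in E_T(F)$ is the class of the point. Therefore
\[
   \xi|_{X^\circ}=\theta_F\bigl(e_\omega^n\,[z]\bigr)|_{X^\circ}\:.
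\]
The left side is divisible by $e_L$. By Proposition~\ref{Prop:Split}(b),
$e_\omega^n[z]\in e_LE_T(F)$. The Gysin map of $F\to pt$ now gives
$e_\omega^n\in e_LA$, where $n=0$ if $m=1$. This is impossible, since $E$
detects the roots.
\end{proof}

The ring $E_T(Y)$ acts on the sections of any sheaf through its restrictions to
the vertices. On $\cF(Y^T)=E_T(X)$ this is the action through $\pi^*$.

\begin{thm}\label{Thm:Purity}
Let $E$ be admissible.

(a) If $\pi$ is transverse, then $\cF$ satisfies {\rm(P2)} and {\rm(P3)} and has
global sections $E_T(X)$. If moreover all $E_T(F)$, $F\in\cC$, are free, then
$\cF$ is pure.

(b) Assume that $E$ detects the roots. If $\cF$ satisfies {\rm(P2)}, or if the
$E_T(Y)$--module $E_T(X)$ is isomorphic to the global sections of some pure
sheaf, then $\pi$ is transverse.
\end{thm}
\begin{proof}
Part (a) follows from Lemma~\ref{L:Stalk}, Theorem~\ref{Thm:Sections} and
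Proposition~\ref{Prop:Direct}. The first case of (b) is
Proposition~\ref{Prop:Converse}.

Suppose that $\cF(Y^T)\cong\cP(Y^T)$ with $\cP$ pure. For a vertex $y$, pull
back the Thom class along the functions $f_L$, $L\in\cL_y$, as in the proof of
Lemma~\ref{L:Loc}(a). We get a class in
$E_T(\Omega_y,\Omega_y\setminus\{y\})=E_T(Y,Y\setminus\{y\})$. Its image
$\delta_y\in E_T(Y)$ has value $\prod_{L\in\cL_y}e_L$ at $y$ and $0$ at the
other vertices. For both sheaves, the kernel of $\delta_y$ on global sections is
therefore the kernel of the surjection onto the stalk at $y$. So the given
isomorphism is induced by isomorphisms $\cF_y\cong\cP_y$.

Let $L\in D_x$ and $u\in\ker\rho_{x,L}\subseteq\cF_x$. Extended by zero,
$\he_Lu$ is a global section of $\cF$, hence of $\cP$. By (P2) for $\cP$ it lies
in $e_L\cF_x$, and then so does $u$ by \eqref{Eq:Cancel}. Thus $\cF$ satisfies
(P2).
\end{proof}

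\begin{rem}
The freeness assumption in (a) holds if $X^T$ is finite, and it holds for
cohomology with coefficients in a field. For a Bott--Samelson variety and
singular cohomology, $\cF$ is the sheaf of \cite{Ha04}.
\end{rem}

Let $b_t(Z)=\sum_it^i\dim\rH^i(Z;\Q)$.

\begin{cor}\label{Cor:Top}
(a) $\pi$ is transverse if and only if the sheaves $R^i\pi_*\Z$ are constant on
the Bruhat cells.

(b) If $G$ is adjoint, $\pi$ is transverse if and only if
$b_t(X)=\sum_xt^{2\ell(x)}\,b_t(X_x)$.
\end{cor}
\begin{proof}
(a) One implication is Proposition~\ref{Prop:Fibre}. For the other take
$E=\MU$. Let $L\in D_x$ and $Z=\pi^{-1}(O_L^x)$. The sheaves $R^i\pi_*\Z$ are
constant on the line $O_L^x\subseteq C_x$. So the inclusion of any fibre into
$Z$ is an isomorphism in integral cohomology. The same then holds for
\[
   \pi^{-1}(O_L)\to O_L\times Z,\qquad z\mapsto(\pi(z),z)\:,
\]
which is a map of fibre bundles over $O_L$. Hence this map is an isomorphism in
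integral homology, and so in the Borel theory $E_T$. By the Gysin sequence, the
kernel of $E_T(Z)\to E_T(O_L\times Z)$ is $e_LE_T(Z)$. An element of
$\ker\rho_{x,L}$ is therefore divisible by $e_L$ on $Z$, hence on $X_x$. So
(P2) holds, and we apply Lemma~\ref{L:Examples}(c) and
Theorem~\ref{Thm:Purity}(b).

(b) Take rational cohomology and a generic regular antidominant $\nu$. With
$d_x=\prod_{L\in D_x}e_L$ we have
\[
   d_x\cF_x\ \subseteq\ \bigcap_{L\in D_x}\ker\rho_{x,L}=K_x^\nu\:.
\]
By Proposition~\ref{Prop:Kernel}, $E_T(X)$ has a graded filtration with
quotients $K_x^\nu$. The modules $E_T(X)$ and $E_T(X_x)$ are free, so their
graded ranks are $b_t(X)$ and $b_t(X_x)$. Comparing Hilbert series, we see that
the identity in (b) holds if and only if $K_x^\nu=d_x\cF_x$ for all $x$. This
follows from (P2) by \eqref{Eq:Coprime}. It also implies (P2): if $L\in D_x$ and
$u\in\ker\rho_{x,L}$, then $(d_x/e_L)u\in K_x^\nu=d_x\cF_x$, so
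$u\in e_L\cF_x$. Now use Theorem~\ref{Thm:Purity}.
\end{proof}

\begin{rem}
Part (a) depends on the torus action. Fern\'andez de Bobadilla and Koll\'ar
\cite{FK12} conjectured that a projective morphism with smooth source and
locally constant integral cohomology is a submersion. This is false in general
\cite{CK26}.
\end{rem}

\section{Decomposition of the diagonal}
\label{Sec:Diagonal}

We now show that the varieties with a transverse map are built from
Bott--Samelson varieties. Admissibility plays no role in the statements of this
section.

Let $\CH$ denote equivariant Chow groups with integer coefficients \cite{EG98}.
Let $X_1$, $X_2$, $X_3$ be smooth projective $T$--varieties over $Y$. A {\em
correspondence\/} from $X_1$ to $X_2$ is an element of $\CH(X_1\times_YX_2)$.
Composition is given by $b\circ a=\mathrm{pr}_{13*}\,\delta^!(a\times b)$, where
$\delta^!$ is the refined Gysin map of the diagonal of $X_2$. The formula also
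makes sense if $X_1$ and $X_3$ are replaced by locally closed $T$--stable
subsets. It commutes with push--forward along closed embeddings of such subsets
and with restriction to open subsets.

For $x\in Y^T$ let $\Sigma_x\to\ovl{C_x}$ be the Bott--Samelson resolution given
by a reduced word for the shortest representative of $x$ in the Weyl group. It
is an isomorphism over $C_x$. For $F\in\cC_x$ put $\Sigma_F=\Sigma_x\times F$,
mapped to $Y$ through the first factor.

The following proof is a geometric analogue of the double leaves construction
\cite{Li08,EW16}. For stratified Tate motives, the role of Bott--Samelson
varieties as generators is known from \cite{SW18}.

\begin{thm}\label{Thm:Diagonal}
The map $\pi$ is transverse if and only if there are homogeneous correspondences
$a_F$ from $X$ to $\Sigma_F$ and $b_F$ from $\Sigma_F$ to $X$ such that
\begin{equation}\label{Eq:Diagonal}
   [\Delta_X]=\sum_{F\in\cC}b_F\circ a_F\qquad\text{in }\CH(X\times_YX)\:.
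\end{equation}
\end{thm}

Before the proof we recall what such an identity means for sheaves. Let $k$ be
$\Z$, a field or a complete discrete valuation ring. Through its class in
equivariant Borel--Moore homology, a homogeneous correspondence gives a morphism
from $R\pi_{1*}k$ to a shift of $R\pi_{2*}k$ in the equivariant derived category
$D^b_T(Y,k)$. This is compatible with composition and identities. (See
\cite[Section 8.6]{CG97} and \cite[Section 2]{CH00}. The construction works for
any such $k$, and one applies it to finite--dimensional approximations of the
Borel construction.) So \eqref{Eq:Diagonal} makes $R\pi_*k$ a direct summand of
a sum of shifts of the direct images of the sheaves $k_{\Sigma_F}$.

\begin{proof}
The maps $\Sigma_F\to Y$ are transverse. So \eqref{Eq:Diagonal} implies that the
$R^i\pi_*\Z$ are constant on the cells, and Corollary~\ref{Cor:Top}(a) applies.

Conversely, let $\pi$ be transverse and let $\nu$ be generic and regular
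dominant. Then $X\times_YX$ is the disjoint union of the sets
\[
   S_{F,F'}=S_F\times_{C_x}S_{F'}\qquad(x\in Y^T,\ F,F'\in\cC_x)\:.
\]
By Proposition~\ref{Prop:Fibre}, the projection
$q\colon S_{F,F'}\to F\times F'$ is Zariski locally a product with a
$T$--module. Hence $q^*$ is surjective on equivariant Chow groups
(cf.\ \cite[Proposition 1.9]{Fu98}).

Order the pairs $(F,F')$ lexicographically, using the numbering of
Section~\ref{Sec:Fibre}. The initial union that ends with $S_{F,F'}$ is open,
and it meets $\ovl{S_F}\times_Y\ovl{S_{F'}}$ exactly in $S_{F,F'}$. Suppose that
for each pair and each $c\in\CH(F\times F')$ we choose a class on
$\ovl{S_F}\times_Y\ovl{S_{F'}}$ that restricts to $q^*c$. By the localization
sequence, these classes span $\CH(X\times_YX)$. We will choose them of the form
$b\circ a_F$.

By Proposition~\ref{Prop:Fibre} the morphism
\[
   h=(\pi,p_F)\colon S_F\to C_x\times F\subseteq\Sigma_F
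\]
is flat. Let $a_F\in\CH(\ovl{S_F}\times_Y\Sigma_F)$ be the class of the closure
of its graph. The variety $\Sigma_F\times_Y\ovl{S_{F'}}$ has the open subset
$\Sigma_F\times_YS_{F'}=F\times S_{F'}$. Choose
$b\in\CH(\Sigma_F\times_Y\ovl{S_{F'}})$ that restricts to
$(\mathrm{id}\times p_{F'})^*c$ on this subset. Then $b\circ a_F$ is a class on
$\ovl{S_F}\times_Y\ovl{S_{F'}}$.

Over $S_F$ the class $a_F$ is the graph of $h$. Composition with the graph of a
flat morphism is flat pull--back \cite[Proposition 8.1.2]{Fu98}. So the
restriction of $b\circ a_F$ to
\[
   S_{F,F'}=S_F\times_{C_x\times F}(F\times S_{F'})
\]
is the pull--back of $(\mathrm{id}\times p_{F'})^*c$, which is $q^*c$.

Hence every element of $\CH(X\times_YX)$ has the form $\sum_Fb_F\circ a_F$.
Apply this to $[\Delta_X]$ and take homogeneous components.
\end{proof}

Now let $k$ be a field or a complete discrete valuation ring. We recall some
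facts from \cite[Sections 2 and 4.1]{JMW14}. The constructible category
$D^b_T(Y,k)$ is Krull--Schmidt. For each $y\in Y^T$ there is an indecomposable
parity sheaf $\cE_y$ with support $\ovl{C_y}$, unique up to shift. The graded
module $\Hom^\blt(\cE_y,\cE_y)$ is free over $k$ and vanishes in odd degrees.
The direct image of $k_{\Sigma_x}$ is a sum of shifts of the $\cE_y$.

\begin{cor}\label{Cor:Decomp}
If $\pi$ is transverse, for instance if it is $B$--equivariant, then
\[
   R\pi_*k\ \cong\ \bigoplus_{y\in Y^T}\cE_y\otimes^L_k\mathcal M_y
\]
for bounded complexes $\mathcal M_y$ of finitely generated $k$--modules. If $k$
is a field, $R\pi_*k$ is thus a direct sum of shifted parity sheaves.
\end{cor}
\begin{proof}
The direct image of $k_{\Sigma_F}$ is that of $k_{\Sigma_x}$ tensored with
$R\Gamma(F,k)$, and $R\Gamma(F,k)$ is a sum of shifted cyclic modules. By the
theorem and the Krull--Schmidt property, it suffices to show that
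$\cE'=\cE\otimes^Lk/(a)$ is indecomposable for $\cE=\cE_y$ and every non--zero
non--unit $a\in k$.

The triangle $\cE\xrightarrow{a}\cE\to\cE'$ gives
$\Hom(\cE,\cE')=\End(\cE)/(a)$ and $\Hom(\cE[1],\cE')=0$. Hence
$\End(\cE')\to\Hom(\cE,\cE')$ is injective, and its composition with the ring
homomorphism $\End(\cE)\to\End(\cE')$ is onto. So $\End(\cE')$ is a non--zero
quotient of the local ring $\End(\cE)$.
\end{proof}

\section{The Bott--Samelson case}
\label{Sec:BS}

Let $P=B$, and let $s_1,\ldots,s_r$ be simple reflections with simple roots
$\alpha_i$ and minimal parabolic subgroups $P_i$. The Bott--Samelson variety
$\Sigma$ consists of all $(h_1,\ldots,h_r)\in(G/B)^r$ such that $h_{i-1}$ and
$h_i$ have the same image in $G/P_i$, where $h_0=B/B$. We take $X=\Sigma$ and
$\pi(h)=h_r$.

We use the notation of \cite[Section 1]{Ha04}. The fixed points form the set
$\Gamma$ of galleries $\gamma=(\gamma_1,\ldots,\gamma_r)$ with
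$\gamma_i\in\{1,s_i\}$. Put $\gamma^i=\gamma_1\cdots\gamma_i$. The tangent
weights at $\gamma$ are the roots $\beta_i=\gamma^i(-\alpha_i)$. For a positive
root $\alpha$ let $M_\alpha(\gamma)=\{i\mid\beta_i=\pm\alpha\}$ and
$J_\alpha(\gamma)=\{i\mid\beta_i=\alpha\}$. Write $\delta\sim_\alpha\gamma$ if
$\delta_i=\gamma_i$ for all $i\notin M_\alpha(\gamma)$. Changing $\gamma_i$
replaces $\gamma^r$ by $s_{\beta_i}\gamma^r$. So each $\beta_i$ is, up to sign,
a label at the vertex $\gamma^r$.

Fix a generic regular antidominant $\nu$, and order $\Gamma$ so that initial
unions of strata are open. By Proposition~\ref{Prop:Split} the classes
$\mu_\gamma=\theta_\gamma(1)$ form a basis of $E_T(\Sigma)$, and
\begin{equation}\label{Eq:Triangular}
   \mu_\gamma|_\gamma=\prod_{\alpha>0}e_\alpha^{\#J_\alpha(\gamma)},\qquad
   \mu_\gamma|_\delta=0\quad\text{if $\delta$ precedes $\gamma$.}
\end{equation}

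\begin{thm}\label{Thm:Congr}
Let $E$ be admissible. Then restriction to the fixed points identifies
$E_T(\Sigma)$ with the set of all $\ff\colon\Gamma\to A$ such that
\[
   \sum_{\substack{\delta\sim_\alpha\gamma\\
         J_\alpha(\delta)\subseteq J_\alpha(\gamma)}}
   (-1)^{\#J_\alpha(\delta)}\,\ff(\delta)\equiv0
   \pmod{e_\alpha^{\#J_\alpha(\gamma)}}
\]
for all positive roots $\alpha$ and all $\gamma\in\Gamma$.
\end{thm}
\begin{proof}
Injectivity follows from \eqref{Eq:Triangular}.

Fix $\alpha$ and $\gamma$. We recall the map constructed in
\cite[Section 4]{Ha04}. Let $G_\alpha$ be generated by $T$ and the root
subgroups for $\pm\alpha$, and let $\PP^1=G_\alpha/(G_\alpha\cap B)$. Let $w_i$
be the smaller of $\gamma^i$ and $s_\alpha\gamma^i$, so that
$w_i^{-1}\alpha>0$. If $i\notin M_\alpha(\gamma)$, then $w_i=w_{i-1}\gamma_i$.
If $i\in M_\alpha(\gamma)$, then $w_i=w_{i-1}$ and $w_i\alpha_i=\alpha$. Hence
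there is an equivariant morphism
\[
   (\PP^1)^{M_\alpha(\gamma)}\to\Sigma,\qquad
   (g_j)_j\mapsto(g_{j(i)}w_iB/B)_i\:,
\]
where $j(i)$ is the largest element of $M_\alpha(\gamma)\cup\{0\}$ that is at
most $i$, and $g_0=1$. Consider the fixed point with $g_j=s_\alpha$ exactly for
$j\in J$. It is mapped to the unique $\delta\sim_\alpha\gamma$ with
$J_\alpha(\delta)=J$.

The classes of the subvarieties $\{g_j=s_\alpha\text{ for }j\in J\}$ form a
basis of the cohomology of this product. Such a class has value
$e_\alpha^{\#J}$ at the fixed points $J'\supseteq J$ and $0$ at the others. By
M\"obius inversion, the restriction of any element of $E_T(\Sigma)$ satisfies
the congruence.

These subvarieties are the closures of the $\nu$--strata of the product. So if
$\delta\sim_\alpha\gamma$ and $J_\alpha(\delta)\subsetneq J_\alpha(\gamma)$,
then $\gamma\in\ovl{S_\delta}$, and $\delta$ precedes $\gamma$.

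Now let $\ff\neq0$ satisfy all congruences, and let $\gamma$ be the first
gallery with $\ff(\gamma)\ne0$. The congruences for $\gamma$ say that
$\ff(\gamma)$ is divisible by each $e_\alpha^{\#J_\alpha(\gamma)}$. By
\eqref{Eq:Coprime} it is divisible by $\mu_\gamma|_\gamma$. We subtract a
multiple of $\mu_\gamma$ and conclude by induction.
\end{proof}

By Lemma~\ref{L:Examples}(c), the theorem holds in K--theory and in cobordism
for every group and every word. We end by showing that the hypothesis on $E$ in
Theorem~\ref{Thm:Sections} is needed already in H\"arterich's setting.

\begin{prop}\label{Prop:Necessary}
Let $G$ be semi--simple, let $s_1\cdots s_r$ be a reduced expression of the
longest element $w_0$, and let $E$ be any complex oriented theory. If
$E_T(\Sigma)\to\cF(Y^T)$ is bijective, then $E$ is admissible.
\end{prop}
\begin{proof}
The fibre over $w_0$ is the single gallery $\gamma=(s_1,\ldots,s_r)$, whose
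tangent weights are the positive roots. It is a closed stratum, so we may put it
last. The section defined by $\mu_\gamma$ is supported at $w_0$ and has value
$d=\prod_{\alpha>0}e_\alpha$ there. By injectivity $d$ is not a zero divisor,
and so no $e_\alpha$ is.

An element $a\in\bigcap_{\alpha>0}e_\alpha A$ defines a section supported at
$w_0$. By surjectivity it comes from a class that vanishes at all galleries
except $\gamma$. By \eqref{Eq:Triangular} that class is a multiple of
$\mu_\gamma$, so $a\in dA$.

Let $\alpha\neq\beta$ be positive roots and $e_\beta b\in e_\alpha A$. Then
$(d/e_\alpha)b$ lies in the intersection above, hence in $dA$. So
$b\in e_\alpha A$. As all $M_x$ are free, $E$ is admissible.
\end{proof}

\begin{rem}
In adjoint type $B_2$ the two long positive roots agree modulo $2$. So the
coefficient field in \cite[Theorem 7.2]{Ha04} cannot be arbitrary. Restrictions
of this kind are imposed in \cite{FW14} and \cite{Sh16}.
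\end{rem}

\begin{thebibliography}{HHH05}

\bibitem[BB73]{BB73} A.~Bia\l ynicki-Birula, {\em Some theorems on actions of
algebraic groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem[BB76]{BB76} A.~Bia\l ynicki-Birula, {\em Some properties of the
decompositions of algebraic varieties determined by actions of a torus}, Bull.
Acad. Polon. Sci. 24 (1976), 667--674.

\bibitem[BM01]{BM01} T.~Braden, R.~MacPherson, {\em From moment graphs to
intersection cohomology}, Math. Ann. 321 (2001), 533--551.

\bibitem[BP24]{BP24} S.~Bai, D.~Pomerleano, {\em Equivariant formality in
complex-oriented theories}, arXiv:2405.05821.

\bibitem[Br98]{Br98} M.~Brion, {\em Equivariant cohomology and equivariant
intersection theory}, in: Representation theories and algebraic geometry,
Kluwer, 1998, 1--37.

\bibitem[Bro05]{Bro05} P.~Brosnan, {\em On motivic decompositions arising from
the method of Bia\l ynicki-Birula}, Invent. Math. 161 (2005), 91--111.

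\bibitem[CG97]{CG97} N.~Chriss, V.~Ginzburg, {\em Representation theory and
complex geometry}, Birkh\"auser, 1997.

\bibitem[CH00]{CH00} A.~Corti, M.~Hanamura, {\em Motivic decomposition and
intersection Chow groups I}, Duke Math. J. 103 (2000), 459--522.

\bibitem[CK26]{CK26} M.~Corr\^ea, J.~Koll\'ar, {\em Homology fiber bundles of
varieties, that are not topological fiber bundles}, arXiv:2607.05603.

\bibitem[CS74]{CS74} T.~Chang, T.~Skjelbred, {\em The topological Schur lemma
and related results}, Ann. of Math. 100 (1974), 307--321.

\bibitem[EG98]{EG98} D.~Edidin, W.~Graham, {\em Equivariant intersection
theory}, Invent. Math. 131 (1998), 595--634.

\bibitem[EW16]{EW16} B.~Elias, G.~Williamson, {\em Soergel calculus},
Represent. Theory 20 (2016), 295--374.

\bibitem[Fi08]{Fi08} P.~Fiebig, {\em The combinatorics of Coxeter categories},
Trans. Amer. Math. Soc. 360 (2008), 4211--4233.

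\bibitem[FK12]{FK12} J.~Fern\'andez de Bobadilla, J.~Koll\'ar, {\em
Homotopically trivial deformations}, J. Singul. 5 (2012), 85--93.

\bibitem[Fu98]{Fu98} W.~Fulton, {\em Intersection theory}, second edition,
Springer, 1998.

\bibitem[FW14]{FW14} P.~Fiebig, G.~Williamson, {\em Parity sheaves, moment
graphs and the $p$-smooth locus of Schubert varieties}, Ann. Inst. Fourier 64
(2014), 489--536.

\bibitem[H\"a04]{Ha04} M.~H\"arterich, {\em The $T$-equivariant cohomology of
Bott--Samelson varieties}, arXiv:math/0412337.

\bibitem[HHH05]{HHH05} M.~Harada, A.~Henriques, T.~Holm, {\em Computation of
generalized equivariant cohomologies of Kac--Moody flag varieties}, Adv. Math.
197 (2005), 198--221.

\bibitem[HW23]{HW23} C.~Hone, G.~Williamson, {\em Geometric extensions},
arXiv:2309.11780.

\bibitem[JMW14]{JMW14} D.~Juteau, C.~Mautner, G.~Williamson, {\em Parity
sheaves}, J. Amer. Math. Soc. 27 (2014), 1169--1212.

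\bibitem[Ka01]{Ka01} N.~Karpenko, {\em Cohomology of relative cellular spaces
and of isotropic flag varieties}, St. Petersburg Math. J. 12 (2001), 1--50.

\bibitem[Kr12]{Kr12} A.~Krishna, {\em Equivariant cobordism for torus actions},
Adv. Math. 231 (2012), 2858--2891.

\bibitem[Ku02]{Ku02} S.~Kumar, {\em Kac--Moody groups, their flag varieties and
representation theory}, Birkh\"auser, 2002.

\bibitem[La73]{La73} P.~Landweber, {\em Associated prime ideals and Hopf
algebras}, J. Pure Appl. Algebra 3 (1973), 43--58.

\bibitem[Li08]{Li08} N.~Libedinsky, {\em Sur la cat\'egorie des bimodules de
Soergel}, J. Algebra 320 (2008), 2675--2694.

\bibitem[LZ20]{LZ20} H.~Li, C.~Zhong, {\em On equivariant oriented cohomology of
Bott--Samelson varieties}, arXiv:2004.07680.

\bibitem[Mc18]{Mc18} P.~McNamara, {\em Non-perverse parity sheaves on the flag
variety}, arXiv:1812.00178.

\bibitem[PS98]{PS98} D.~H.~Park, D.~Y.~Suh, {\em Semialgebraic $G$ CW complex
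structure of semialgebraic $G$ spaces}, J. Korean Math. Soc. 35 (1998),
371--386.

\bibitem[Sh16]{Sh16} V.~Shchigolev, {\em Bases of $T$-equivariant cohomology of
Bott--Samelson varieties}, arXiv:1601.07146.

\bibitem[SW18]{SW18} W.~Soergel, M.~Wendt, {\em Perverse motives and graded
derived category $\mathcal O$}, J. Inst. Math. Jussieu 17 (2018), 347--395.

\end{thebibliography}
\end{document}
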